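\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\X{\mathfrak{X}}
\newcommand\R{\mathcal{R}}
\newcommand\K{\mathcal{K}}
\newcommand\N{\mathbb{N}}
\newcommand\e{\varepsilon}

\title{The Quantitative Combinatorial Nullstellensatz\\ without Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Schauz's coefficient formula, the quantitative form
of the Combinatorial Nullstellensatz, for all integral grids over commutative
rings. The proof is one induction, whose step cancels a linear factor from a
fraction. It needs no interpolation, no division of polynomials, no bound on
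the number of roots and no reduction to one variable.

Lagrange's interpolation formula, the usual starting point, becomes a
corollary. So does Schauz's more general formula for $d$-leading coefficients.
\end{abstract}

\section*{Introduction}

Let $\X=\X_1\times\dotsb\times\X_n$ be a grid with $|\X_j|=d_j+1$, for the
moment over a field. If a polynomial $P$ has total degree at most
$d_1+\dotsb+d_n$, then its coefficient $P_d$ at $X_1^{d_1}\dotsm X_n^{d_n}$ is a
weighted sum of its values on $\X$:
\begin{equation}\label{eq.intro}
 P_d\,=\,\sum_{x\in\X}\frac{P(x)}{N_\X(x)}\ ,\qquad\text{where}\qquad
 N_\X(x)\,:=\,\prod_{j=1}^n\ \prod_{b\in\X_j\setminus\{x_j\}}(x_j-b)\ .
\end{equation}
In particular, if $P_d\neq0$ then $P$ has a nonzero on $\X$, which is the
Combinatorial Nullstellensatz \cite[Theorem~1.2]{alon}.
Formula~\eqref{eq.intro}, for integral grids over commutative rings, is the main
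theorem of Schauz \cite[Theorem~3.3]{schauz}. It was found independently by
Laso\'n \cite{lason} and by Karasev and Petrov \cite{kp}.

The proofs that we know have two stages. They first establish an interpolation
theorem, or an equivalent fact about roots, remainders or Vandermonde matrices.
Then they bring $P$ into a shape to which that fact applies. The simplest of
them, that of Karasev and Petrov, applies Lagrange's formula in one variable at
a time.

Both stages can be avoided. Suppose that $P$ has a factor $X_j-a$ with
$a\in\X_j$. This factor cancels against the same factor in $N_\X$, and what
remains of \eqref{eq.intro} is the same formula for a smaller grid. So, by
induction, \eqref{eq.intro} holds for such $P$. Since the linear polynomials
$X_j-a$ span $1,X_1,\dotsc,X_n$ unless $\X$ is a single point, it holds for all
$P$ of the permitted degree.

Section~\ref{sec.main} contains this proof, in the notation of
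Section~\ref{sec.not}, and is all that one has to read for the main theorem. In
Section~\ref{sec.lead} we deduce Schauz's extension to $d$-leading coefficients
\cite[Theorem~3.2]{schauz}. Section~\ref{sec.cmp} compares our proof with the
earlier ones and names the sources of its ingredients, notably Micha{\l}ek's
induction \cite{mich} and the classical recursion for divided differences. None
of our proofs relies on a cited result.

\section{Notation and constants}\label{sec.not}

We largely keep the notation of \cite{schauz}. Let $\R$ be a commutative ring
with $1\neq0$, and $\R[X]:=\R[X_1,\dotsc,X_n]$. For $\delta\in\N^n$ we write
$\Sigma\delta:=\delta_1+\dotsb+\delta_n$, and $P_\delta$ for the coefficient of
$X^\delta:=X_1^{\delta_1}\dotsm X_n^{\delta_n}$ in $P\in\R[X]$. Multiindices are
compared componentwise, and $\deg$ is the total degree.

\begin{definition}[Integral $d$-grids]
A \emph{$d$-grid}, for $d\in\N^n$, is a product
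$\X=\X_1\times\dotsb\times\X_n$ of sets $\X_j\subseteq\R$ with $|\X_j|=d_j+1$.
It is \emph{integral} if no difference of two distinct elements of the same
$\X_j$ is a zero divisor. The constants $N_\X(x)$, $x\in\X$, are defined as in
\eqref{eq.intro}.
\end{definition}

Fractions are read in the total ring of fractions $\K\supseteq\R$, in which
every non-zero-divisor of $\R$ is invertible. For an integral grid, the
differences above and their products $N_\X(x)$ are thus units of $\K$. (The
localization $\R_N$ used in \cite{schauz} is a subring of $\K$, so our formulas
mean the same as they do there.) If $\R$ is a field, then $\K=\R$ and every grid
is integral.

\section{The coefficient formula -- a proof by cancellation}\label{sec.main}

We can turn to the main theorem at once:

\begin{theorem}[Coefficient formula]\label{th.main}
If $\X$ is an integral $d$-grid and $P\in\R[X]$ satisfies
$\deg(P)\leq\Sigma d$, then
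\begin{enumerate}[(i)]
\item $\boxed{\,P_d\,=\,\sum\nolimits_{x\in\X}\frac{P(x)}{N_\X(x)}\,}$\ ,
  \quad and
\item $\boxed{\,P_d\neq0\ \Longrightarrow\ P|_\X\not\equiv0\,}$\ .
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from part (i), which we prove by induction on $\Sigma d$. If
$\Sigma d=0$, then $P$ is constant, $\X$ is a point and $N_\X=1$, so (i) holds.

Let $\Sigma d>0$, and let $E(P)$ be the left side of (i) minus the right side;
$E$ is linear. Take any $Q\in\R[X]$ with $\deg(Q)<\Sigma d$, any $j$ and any
$a\in\X_j$. Deleting $a$ from $\X_j$ leaves an integral $d'$-grid $\X'$, on
which $N_\X(x)=(x_j-a)N_{\X'}(x)$. Hence
\begin{equation}\label{eq.cancel}
 \sum_{x\in\X}\frac{(x_j-a)\,Q(x)}{N_\X(x)}
 \ =\ \sum_{x\in\X'}\frac{Q(x)}{N_{\X'}(x)}
 \ =\ Q_{d'}
 \ =\ \bigl((X_j-a)\,Q\bigr)_d\ ,
\end{equation}
by induction and because $Q_d=0$. (If $\X_j=\{a\}$, then $x_j=a$ throughout and
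$d_j=0$, so both ends of \eqref{eq.cancel} are simply $0$.) In other words,
\begin{equation}\label{eq.E}
 E(X_jQ)\,=\,a\,E(Q)\qquad\text{for all $j$ and all $a\in\X_j$.}
\end{equation}
Some $\X_j$ has two elements $a\neq b$. Then $aE(Q)=bE(Q)$, and so $E(Q)=0$.
Now \eqref{eq.E} gives $E(X_jQ)=0$ for every $j$. As every monomial of degree at
most $\Sigma d$ has the form $Q$ or $X_jQ$, we obtain $E(P)=0$.
\end{proof}

\section{Interpolation and $d$-leading coefficients -- two consequences}
\label{sec.lead}

Schauz also has a formula for certain other coefficients $P_\e$. For
completeness, we show that it follows from Theorem~\ref{th.main}. Its weights
are coefficients of Lagrange polynomials. For $a\in\X_j$, $x\in\X$ and
$\e\leq d$, they are defined by
\begin{equation}
 \sum_{e=0}^{d_j}\psi^j_{e,a}\,T^e\,:=\prod_{b\in\X_j\setminus\{a\}}(T-b)
 \qquad\text{and}\qquad
 \psi_{\e,x}\,:=\,\prod_{j=1}^n\psi^j_{\e_j,x_j}\ .
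\end{equation}
We regard each $\X_j$ as a one-dimensional grid, so that
$N_\X(x)=\prod_jN_{\X_j}(x_j)$. The classical device of using the indeterminate
$T$ as an additional grid point yields:

\begin{corollary}[Lagrange's formula]\label{cor.lagr}
If $\X$ is an integral $d$-grid and $0\leq k\leq d_j$, then
\[
 \boxed{\,T^k\,=\,\sum_{a\in\X_j}\frac{a^k}{N_{\X_j}(a)}
        \prod_{b\in\X_j\setminus\{a\}}(T-b)\,}\qquad\text{in $\K[T]$.}
\]
\end{corollary}

\begin{proof}
Neither units nor the monic polynomials $T-a$ are zero divisors in $\K[T]$.
Thus $\X_j\cup\{T\}$ is an integral $(d_j+1)$-grid over this ring. We apply
Theorem~\ref{th.main} to it and to the polynomial $Y^k$ in a new variable $Y$.
Since $k<d_j+1$, we get
\[
 0\ =\ \frac{T^k}{\prod_{b\in\X_j}(T-b)}
   \ +\ \sum_{a\in\X_j}\frac{a^k}{(a-T)\,N_{\X_j}(a)}\ .
\]
Now multiply by $\prod_{b\in\X_j}(T-b)$.
\end{proof}

\begin{definition}[$d$-leading multiindices \cite{schauz}]
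A multiindex $\e\leq d$ is \emph{$d$-leading} in $P$ if every $\delta\neq\e$
with $P_\delta\neq0$ has a coordinate $j$ with $\e_j\neq\delta_j\leq d_j$.
\end{definition}

This condition refers to single coordinates. So here, unlike in
Section~\ref{sec.main}, we follow \cite{schauz} and separate the variables:

\begin{theorem}[Formula for $d$-leading coefficients]\label{th.lead}
If $\X$ is an integral $d$-grid and $\e\leq d$ is $d$-leading in $P\in\R[X]$,
then
\begin{enumerate}[(i)]
\item $\boxed{\,P_\e\,=\,\sum\nolimits_{x\in\X}
       \psi_{\e,x}\,\frac{P(x)}{N_\X(x)}\,}$\ ,\quad and
\item $\boxed{\,P_\e\neq0\ \Longrightarrow\ P|_\X\not\equiv0\,}$\ .
\end{enumerate}
\end{theorem}

\begin{proof}
A nonzero term $P_\delta X^\delta$ of $P$ contributes
\[
 P_\delta\,\prod_{j=1}^n\Bigl(\,\sum_{a\in\X_j}
   \psi^j_{\e_j,a}\,\frac{a^{\delta_j}}{N_{\X_j}(a)}\Bigr)
\]
to the right side of (i). Whenever $\delta_j\leq d_j$, the $j$th bracket is the
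coefficient of $T^{\e_j}$ in $T^{\delta_j}$, by Corollary~\ref{cor.lagr}. So all
brackets are $1$ if $\delta=\e$, and one of them is $0$ if $\delta\neq\e$. This
proves (i), and (ii) follows.
\end{proof}

Note that $\psi_{d,x}=1$. The case $\e=d$ therefore shows that \eqref{eq.intro}
holds as soon as no monomial of $P$ is a proper multiple of $X^d$, as in
Laso\'n's version \cite[Theorem~3]{lason}.

\section{Earlier proofs -- what is saved and what is borrowed}\label{sec.cmp}

Schauz \cite{schauz} derives Theorem~\ref{th.main} from an inversion formula for
the map $P\mapsto P|_\X$, once through tensor products and once by reducing $P$
modulo the polynomials $\prod_{b\in\X_j}(X_j-b)$. Clark \cite{clark} takes the
second route. Laso\'n \cite{lason} uses an induction on the number of monomials
that divide a monomial of $P$, together with a lemma proved by interpolation.
Kouba \cite{kouba} finds the one-dimensional weights by duality, and Heinig
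\cite{heinig} by Vandermonde determinants; see also \cite[Appendix~A]{rote},
which works out an exercise of Tao and Vu.

The simplest earlier proof that we know is that of Karasev and Petrov
\cite[Theorem~4]{kp}. Their route through univariate interpolation is also taken
in the recent formalization \cite{afp}. The printed proof is a single paragraph,
because it quotes Lagrange's formula, which already contains the case $n=1$ of
the theorem. Written out from the same starting point as ours, it has the
following steps:
\begin{enumerate}[1.]
\item Division by $T-a$, and an induction, bound the number of roots of a
 polynomial.
\item The Lagrange interpolant is constructed, and step~1 shows that it equals
 the given polynomial. Comparing top coefficients gives the case $n=1$.
\item Each monomial other than $X^d$ has some exponent $\delta_j<d_j$. Summing
 over $x_j$ first shows that it contributes $0$, and summing over one variable
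 after another shows that $X^d$ contributes $1$.
\item The result is carried from fields to rings by viewing it as a polynomial
 identity over $\mathbb{Z}$. (Alternatively, one checks step~1 for integral
 grids.)
\end{enumerate}
The proof of Theorem~\ref{th.main} performs none of these steps. Its one
induction is comparable to that of step~1 alone, and it reads the same for every
$n$ and every $\R$. The results of steps 1 and 2 come out at the end, as the
case $n=1$ of Theorem~\ref{th.main}\,(ii) and as Corollary~\ref{cor.lagr}.

The ingredients are not new. The case $n=1$ is an identity of Euler; see
\cite{nica} for its history. In that case, the first equality in
\eqref{eq.cancel} is a standard property of divided differences \cite{deboor},
and comparing two values of $a$ amounts to their usual recursion. Knuth
\cite[Exercise~1.2.3--33 and its answer]{knuth} uses this recursion to prove
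Euler's identity by induction. In $n$ variables, Laso\'n \cite{lason} cancels
linear factors against $N_\X$ in the last step of his proof. K\'os and R\'onyai
\cite[Section~2.1]{kr} use the recursion to obtain a coefficient formula for
multisets over a field, but they define their divided differences through
remainders, whose uniqueness they first deduce from a Nullstellensatz. Finally,
the induction that deletes one element of one $\X_j$ is Micha{\l}ek's
\cite{mich}. He combines it with division with remainder, and obtains the
implication~(ii) but not the formula~(i).

What we add is to apply this induction to the error $E$ of the full
$n$-dimensional formula. The single relation \eqref{eq.E} then settles the low
degrees and the top degree together, and nothing has to be prepared in advance.

\begin{thebibliography}{99}

\bibitem{alon} N.~Alon: Combinatorial Nullstellensatz.
\emph{Combin. Probab. Comput.} 8 (1999), 7--29.

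\bibitem{deboor} C.~de~Boor: Divided differences.
\emph{Surv. Approx. Theory} 1 (2005), 46--69.

\bibitem{clark} P.\,L.~Clark: The Combinatorial Nullstellens\"atze revisited.
\emph{Electron. J. Combin.} 21(4) (2014), \#P4.15.

\bibitem{heinig} P.~Heinig: Proof of the combinatorial nullstellensatz over
integral domains, in the spirit of Kouba.
\emph{Electron. J. Combin.} 17 (2010), \#N14.

\bibitem{kp} R.\,N.~Karasev, F.\,V.~Petrov: Partitions of nonzero elements of a
finite field into pairs. \emph{Israel J. Math.} 192 (2012), 143--156.

\bibitem{knuth} D.\,E.~Knuth: \emph{The Art of Computer Programming, Vol.~1:
Fundamental Algorithms.} 3rd ed., Addison-Wesley, 1997.

\bibitem{kr} G.~K\'os, L.~R\'onyai: Alon's Nullstellensatz for multisets.
\emph{Combinatorica} 32 (2012), 589--605; arXiv:1008.2901.

\bibitem{kouba} O.~Kouba: A duality based proof of the Combinatorial
Nullstellensatz. \emph{Electron. J. Combin.} 16 (2009), \#N9.

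\bibitem{lason} M.~Laso\'n: A generalization of Combinatorial Nullstellensatz.
\emph{Electron. J. Combin.} 17 (2010), \#N32.

\bibitem{mich} M.~Micha{\l}ek: A short proof of Combinatorial Nullstellensatz.
\emph{Amer. Math. Monthly} 117 (2010), 821--823.

\bibitem{nica} B.~Nica: On an identity of Sylvester. arXiv:2212.13624.

\bibitem{afp} A.\,F.~Ramos, D.\,B.~Hulak, R.\,J.\,G.\,B.~de~Queiroz: Alon's
Combinatorial Nullstellensatz. \emph{Archive of Formal Proofs}, 2026.

\bibitem{rote} G.~Rote: The generalized combinatorial
Laso\'n--Alon--Zippel--Schwartz Nullstellensatz lemma. arXiv:2305.10900.

\bibitem{schauz} U.~Schauz: Algebraically solvable problems: describing
polynomials as equivalent to explicit solutions.
\emph{Electron. J. Combin.} 15 (2008), \#R10. Also available as
\emph{Quantitative Combinatorial Nullstellensatz}, arXiv:1212.5694.

\end{thebibliography}
\end{document}
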